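\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\exps}[1]{\exp_{#1}S^1}
\newcommand{\real}{\mathbf{R}}
\newcommand{\integer}{\mathbf{Z}}
\newcommand{\rational}{\mathbf{Q}}
\newcommand{\complex}{\mathbf{C}}
\newcommand{\tH}{\tilde H}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Alt}{Alt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Unions of strata in the finite subset spaces of $S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $J$ of $n$ positive integers let $E_J$ be the space of subsets of the circle whose size belongs to $J$. Tuffley showed that $E_{\{1,\ldots,k\}}=\exps{k}$ is a homotopy sphere and that $E_{\{k-1,k\}}$ is a homotopy torus knot complement. We determine the homotopy type of $E_J$ for every finite $J$. We show that: (1) for $n\geq3$ the space $E_J$ is an explicit wedge of spheres and Moore spaces, in which torsion of every prime power order occurs as $J$ varies; (2) it is then a homotopy sphere for just three infinite families of sets $J$ and for $J=\{1,3,4,5\}$; (3) the inclusion $E_J\hookrightarrow E_{J\cup\{m\}}$ has a degree given by a product over the prime powers dividing $m$; and (4) $\exps{k}$ is $O(2)$--equivariantly homotopy equivalent to the unit sphere in the representation with weights $\lfloor k/2\rfloor+1,\ldots,k$.
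\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite subset spaces and their strata}

The $k$th finite subset space $\exp_kX$ of a space $X$, first considered by Borsuk and Ulam~\cite{BU}, has as its points the non-empty subsets of $X$ with no more than $k$ elements. It is a quotient of $X^k$, and it is stratified by cardinality, the $m$th stratum being the configuration space of $m$ unordered points in $X$.

This paper is about the circle. Given a finite set $J$ of positive integers with largest element $k$, let
\[
E_J=\{\Lambda\subseteq S^1 : |\Lambda|\in J\}\subseteq\exps{k}
\]
be the corresponding union of strata. The main examples are $\exps{k}$ itself and the complements $\exps{k}\setminus\exps{j}$. A single stratum is homotopy equivalent to a circle, so all further topology in $E_J$ comes from the way the strata are joined. The isometry group $O(2)$ of the circle acts on each $E_J$, and this action will be our main tool.

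\subsection{Known and new results}

Bott~\cite{Bott} proved that $\exps{3}$ is the three-sphere. For general $k$ the basic results are due to Tuffley.

\begin{theorem}[Tuffley~\cite{Tuffley}]\label{th.tuffley}
The space $\exps{k}$ is homotopy equivalent to $S^{2\lceil k/2\rceil-1}$, and the inclusion of $\exps{2k-1}$ in $\exps{2k}$ has degree two. The space $\exps{k}\setminus\exps{k-2}$ is homotopy equivalent to the complement of a $(k-1,k)$--torus knot.
\end{theorem}

Tuffley also identified the rotation action on $\exps{3}$ with the linear action of weights $(2,-3)$ on $S^3$. Chinen and Koyama~\cite{CK} later recovered the homotopy type of $\exps{k}$ from a description in terms of higher dimensional dunce hats, and Dyckerhoff, Kapranov and Soibelman~\cite{DKS} relate the stratification to the paracyclic category. Other work replaces the circle by a graph~\cite{graphs} or by a higher dimensional sphere, where Mostovoy~\cite{Mostovoy} has recently found the rational homology. We know of no earlier calculation of $\exps{k}\setminus\exps{j}$ for general $j$, or of the equivariant homotopy type of $\exps{k}$ for $k\geq4$.

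Our description of $E_J$ involves a number and a group. A \emph{word of type} $R=\{m_1<\cdots<m_s\}$ is a word in which the letter $y_i$ appears $m_i-m_{i-1}$ times for $1\leq i\leq s$, where $m_0=0$. A \emph{necklace of type} $R$ is such a word up to rotation. Write $J/d=\{m:dm\in J\}$. The numbers of words and necklaces of type $R$ are respectively
\begin{equation}\label{necklace.eq}
\mu(R)=\frac{m_s!}{\prod_i(m_i-m_{i-1})!},\qquad
N(R)=\frac1{m_s}\sum_{d\mid\gcd R}\varphi(d)\,\mu(R/d),
\end{equation}
where $\varphi$ is Euler's function. For a set $J$ with $n$ elements let
\[
\chi(J)=\sum_{\emptyset\neq R\subseteq J}(-1)^{|R|-1}N(R),\qquad
\gamma(J)=(-1)^{n-1}\bigl(\chi(J)-\lceil n/2\rceil\bigr).
\]

\begin{theorem}\label{th.main}
If $J$ has $n\geq3$ elements then
\[
E_J\;\simeq\;S^{2\lceil n/2\rceil-1}\;\vee\;\bigvee_{\gamma(J)}\bigl(S^{n-1}\vee S^n\bigr)\;\vee\;M(T,n-1),
\]
where $M(T,n-1)$ is the Moore space of the following finite abelian group $T$. For a prime $p$ let $\ell_1<\ell_2<\cdots$ be the positive integers $\ell$ for which $|J/p^\ell|\not\equiv n\pmod 2$. Then the $p$--primary part of $T$ has exactly
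\[
\gamma(J/p^{\ell_s})
\]
cyclic summands of order at least $p^s$, and has none if $\ell_s$ does not exist.

If $n=1$ or $2$ then $E_J$ is aspherical, and has the homology of the same wedge with $T=0$.
\end{theorem}

The aspherical cases are described explicitly in section~\ref{low.sec}. For the complement $\exps{k}\setminus\exps{j}$ we have $n=k-j$, and the sum over subsets reduces to
\begin{equation}\label{interval.eq}
\chi(\{j+1,\ldots,k\})=\sum_{d=1}^k\ \sum_{j/d<m\leq k/d}
(-1)^{m-1-\lfloor j/d\rfloor}\,\frac{\varphi(d)}{dm}\binom{m-1}{\lfloor j/d\rfloor}.
\end{equation}
When $j=0$ both $\gamma$ and $T$ vanish, and we get a new proof that $\exps{k}$ is a homotopy sphere. Other examples are
\begin{align*}
\exps{k}\setminus\exps{k-3}&\simeq S^3\vee\bigvee_{\lfloor(k-3)/2\rfloor}(S^2\vee S^3),\\
\exps{10}\setminus\exps{4}&\simeq S^5\vee\bigvee_{7}(S^5\vee S^6)\vee M(\integer/2,5).
\end{align*}
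For any prime power $q=p^s$ the homology of $\exps{6q-2}\setminus\exps{2q}$ contains an element of order $q$. Indeed, here $n$ is even, $|J/p^\ell|$ is odd for $1\leq\ell\leq s$, and $J/q=\{3,4,5\}$ has $\gamma=1$.

The next result says exactly how far the first statement of Theorem~\ref{th.tuffley} extends.

\begin{theorem}\label{th.spheres}
Suppose that $J$ has at least three elements, the largest being $k$. Then $E_J$ is homotopy equivalent to a sphere if $J$ is one of
\[
\{1,\ldots,k\},\qquad\{2,\ldots,k\},\qquad\{1,\ldots,k-2,k\},\qquad\{1,3,4,5\}.
\]
Otherwise it does not even have the rational homology of a sphere.
\end{theorem}

The second statement of Theorem~\ref{th.tuffley} generalises as follows.

\begin{theorem}\label{th.inclusion}
Let $|J|=n\geq1$ and $m\notin J$, and consider the map from $H_n(E_J)$ to $H_n(E_{J\cup\{m\}})/\mathrm{torsion}$ induced by inclusion. It is zero if $n$ is even. If $n$ is odd its image is generated by $\delta$ times a primitive element, where
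\[
\delta=\prod_{\substack{p^\ell\mid m\\ |J/p^\ell|\ \mathrm{even}}}p,
\]
the product being over prime powers $p^\ell>1$. If $J'\supseteq J$ has at least $n+2$ elements then $E_J\hookrightarrow E_{J'}$ is null homotopic.
\end{theorem}

For $J=\{1,\ldots,2k-1\}$ and $m=2k$ only the largest power of two dividing $m$ contributes, so $\delta=2$.

Lastly we show that the homotopy sphere $\exps{k}$, with all its symmetry, is a linear sphere. Let $Y_k$ be the unit sphere in $\complex^{\lceil k/2\rceil}$, with coordinates $z_m$ indexed by the integers $k/2<m\leq k$. Let rotation by the unit complex number $\lambda$ act by $z_m\mapsto\lambda^mz_m$, and let complex conjugation act by $z_m\mapsto\bar z_m$.

\begin{theorem}\label{th.linear}
The space $\exps{k}$ is $O(2)$--equivariantly homotopy equivalent to $Y_k$. In particular its quotient by rotations is homotopy equivalent to the weighted projective space $\complex P(\lfloor k/2\rfloor+1,\ldots,k)$.
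\end{theorem}

\begin{remark}
Adams, Lagoda, Moy, Sadovek and De Saha~\cite{ALMSD} prove a theorem of the same kind for a different family of homotopy spheres, the Vietoris--Rips thickenings of the circle with their rotation action. The weights there are $1,3,5,\ldots$. Our cell structure extends Tuffley's use of a barycentric subdivision to treat $J=\{k-1,k\}$ in \cite[section~3]{Tuffley}. Comparing a space with its fixed sets in equivariant homology is the classical localisation method of Borel, and the adjustment of degrees in section~\ref{linear.sec} is a standard technique from the theory of homotopy representations of tom Dieck and Petrie~\cite{tDP,tD}.
\end{remark}

\subsection{Notation and terminology}

From now on $S^1=\real/\integer$. We write $G$ for its group of rotations, $C_d\subseteq G$ for the subgroup of order $d$, $\kappa$ for the reflection $\theta\mapsto-\theta$, and $D_d$ for the group generated by $C_d$ and $\kappa$.

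A \emph{$G$--complex} will mean a finite $G$--CW complex with finite isotropy groups. If $X$ is one, $X_d$ denotes the fixed set $X^{C_d}$ with the action of $G/C_d$, which we identify with $G$ by multiplication by $d$. We write $d^*X$ for $X$ with its action composed with multiplication by $d$. Thus $X^{C_d}=d^*X_d$ and $(X_d)_e=X_{de}$. The Borel construction $EG\times_GX$ is written $X_G$.

Homology has integer coefficients unless we say otherwise. The cone on the empty set is a point, and $\tH_{-1}(\emptyset)=\integer$.

\section{A union of $n$ strata is $(n-2)$--connected}

\subsection{Introduction}

We begin by recording a finite set through the lengths of the gaps between its points. This retracts $E_J$ onto an $n$--dimensional complex $K_J$ whose cells are necklaces. After looking at one and two strata we show that $K_J$ is $(n-2)$--connected, which leaves only two homology groups to be found.

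\subsection{A necklace model for $E_J$}

Let $\Delta_m=\{g\in\real^m:g_i\geq0,\ \sum g_i=1\}$, and for non-empty $F\subseteq\{1,\ldots,m\}$ let $b(F)$ be the barycentre of the corresponding face. Define
\[
q_m\colon S^1\times\Delta_m\to\exps{m},\qquad q_m(\theta,g)=\{x_0,\ldots,x_{m-1}\},\quad x_i=\theta+g_1+\cdots+g_i .
\]
This is a continuous surjection of compact Hausdorff spaces. The non-zero $g_i$ are the lengths of the gaps of $\Lambda=q_m(\theta,g)$, in cyclic order.

List these lengths in decreasing order as $g_{(1)}\geq g_{(2)}\geq\cdots$, continuing with zeros, and put
\[
t_i(\Lambda)=i\,(g_{(i)}-g_{(i+1)}).
\]
The $t_i$ are continuous, $O(2)$--invariant and sum to one, and $|\Lambda|$ is the largest $i$ with $t_i>0$. They are the coordinates of $g$ in the barycentric subdivision of $\Delta_m$. That is, $g=\sum t_ib(F_i)$, where $F_i$ is the set of positions of the $i$ largest entries of $g$, which is well defined when $t_i>0$. Set
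\[
K_J=\{\Lambda:t_i(\Lambda)=0\text{ for all }i\notin J\}\subseteq E_J,
\]
and note that $K_{\{1,\ldots,k\}}=\exps{k}$.

\begin{lemma}\label{model.lem}\leavevmode
\begin{enumerate}
\item[(a)] $K_J$ is a $G$--complex with one equivariant $(|R|-1)$--cell for each necklace of each non-empty type $R\subseteq J$. It is also a finite $O(2)$--CW complex.
\item[(b)] $E_J$ deformation retracts $O(2)$--equivariantly to $K_J$.
\item[(c)] $(K_J)_d$ is $G$--homeomorphic to $K_{J/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Label the longest gaps of $\Lambda$ by $y_1$, the next longest by $y_2$, and so on. This gives a necklace of type $\{i:t_i>0\}$, which together with the numbers $t_i$ determines $\Lambda$ up to rotation.

A word $w$ of type $\{m_1<\cdots<m_s=m\}$ defines a simplex $\sigma_w\subseteq\Delta_m$, whose $i$th vertex is the barycentre of the positions holding $y_1,\ldots,y_i$. If the necklace of $w$ has rotational symmetry of order $d$ then $q_m$ induces a $G$--map from $G/C_d\times\sigma_w$. Over the interior of $\sigma_w$ this is a bijection onto the sets with that necklace. Passing to the face opposite the $i$th vertex merges the letters $y_i$ and $y_{i+1}$ if $i<s$, and deletes the letter $y_s$ if $i=s$. The boundary therefore lands in cells of lower dimension, and we have a $G$--CW structure.

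For $O(2)$ use necklaces up to reflection. One with no reflection symmetry gives a cell $O(2)/C_d\times\sigma_w$. Otherwise choose a reflection symmetry, and choose $\theta(g)$ affine in $g\in\sigma_w$ so that this symmetry of $q_m(\theta(g),g)$ is $\kappa$. This gives a cell $O(2)/D_d\times\sigma_w$.

(b) Let $k=\max J$ and $\Lambda=q_k(\theta,g)\in E_J$. For $0\leq u\leq1$ put
\[
g^u=(1-u)g+u\,\frac{\sum_{i\in J}t_ib(F_i)}{\sum_{i\in J}t_i}.
\]
As $t_{|\Lambda|}>0$ and $|\Lambda|\in J$, this is continuous and has the same support as $g$. The formula commutes with permuting entries and inserting zeros, so it assigns a new length to each gap of $\Lambda$.

Lift $\Lambda$ to $\real$. There is a unique increasing homeomorphism $h_u$ of $\real$ that takes each gap affinely to an interval of its new length and satisfies $\int_0^1(h_u(x)-x)\,dx=0$. It commutes with integer translations. The homotopy $\Lambda\mapsto h_u(\Lambda)$ is equivariant, preserves cardinality, fixes $K_J$ and ends in $K_J$. In coordinates $h_u(\Lambda)=q_k(\theta^u,g^u)$, where $\theta^u$ solves the linear equation
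\[
\sum_i g_i\,(x^u_{i-1}+x^u_i-x_{i-1}-x_i)=0,\qquad x_i^u=\theta^u+g_1^u+\cdots+g_i^u .
\]
So $\theta^u$ is continuous. Since $q_k$ is closed it restricts to a quotient map over $E_J$, and the homotopy is continuous.

(c) The map $\Lambda\mapsto d\Lambda$ identifies $C_d$--invariant sets with arbitrary ones. The gaps of $\Lambda$ are those of $d\Lambda$, divided by $d$ and repeated $d$ times. Hence $t_{di}(\Lambda)=t_i(d\Lambda)$, and the other $t_j(\Lambda)$ vanish.
\end{proof}

In particular $K_J$ has the homotopy type of a finite complex of dimension at most $n$, and $K_J/G$ is an $(n-1)$--dimensional complex with Euler characteristic $\chi(J)$.

\subsection{One and two strata}\label{low.sec}

The space $K_{\{a\}}$ is the circle $G/C_a$ of regular $a$--gons. For $a<b$ we obtain $K_{\{a,b\}}$ from $G/C_a$ and $G/C_b$ by attaching one annulus for each necklace of type $\{a,b\}$. If the necklace has symmetry of order $d$, the two ends are attached by coverings of degrees $a/d$ and $b/d$. This is the space of a graph of infinite cyclic groups, so it is aspherical \cite[Theorem~1B.11]{Hatcher}. For $\{k-1,k\}$ there is a single necklace, with $d=1$, and we recover Tuffley's spine of the torus knot complement.

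\subsection{The connectivity of $E_J$}

For $m>\max J$ let $P_m(J)$ be the subcomplex of the barycentric subdivision of $\Delta_m$ spanned by the $b(F)$ with $|F|\in J$. We use two known facts.

The first is Bj\"orner's theorem that rank-selected subposets of a shellable graded poset, such as a Boolean lattice, are shellable \cite[Theorem~4.1]{Bjorner}. It shows that $P_m(J)$, which is pure of dimension $n-1$, is $(n-2)$--connected. The second is Handel's theorem~\cite{Handel} that for a path connected Hausdorff space $X$ the inclusion $\exp_kX\hookrightarrow\exp_{2k+1}X$ is zero on all homotopy groups.

\begin{lemma}\label{conn.lem}
If $|J|=n$ then $E_J$ is $(n-2)$--connected.
\end{lemma}

\begin{proof}
Let $m>k=\max J$ and $P=P_m(J)$, and let $CP\subseteq\Delta_m$ be the cone on $P$ from the barycentre. Regard $q_m$ as defined on $\real\times\Delta_m$. It is invariant under
\[
\tau(\theta,g)=\bigl(\theta+g_1,(g_2,\ldots,g_m,g_1)\bigr),
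\]
and over the interior of $\Delta_m$ its fibres are exactly the orbits of $\tau$. If we replace the coordinate $\theta$ by $x_0+\cdots+x_{m-1}$, which $\tau$ increases by one, we see that $(\real\times\Delta_m)/\tau$ is the mapping torus of the cyclic shift.

It follows that $K_{J\cup\{m\}}$ is obtained from $K_J$ by attaching the mapping torus of $CP$ along that of $P$. This pair of mapping tori is $(n-1)$--connected because $(CP,P)$ is, and so the same holds for $(K_{J\cup\{m\}},K_J)$. Repeating the argument, we find that for
\[
J'=J\cup\{k+1,k+2,\ldots,(k+1)(2k+1)\}
\]
the inclusion $E_J\hookrightarrow E_{J'}$ is injective on $\pi_i$ for $i\leq n-2$.

Now let $A=\{j/(k+1):0\leq j\leq k\}\subseteq\real$ and consider the sum sets $\Lambda+uA$ for $0\leq u\leq1$. When $u>0$ their size is between $k+1$ and $(k+1)|\Lambda|$. They therefore give a homotopy in $E_{J'}$ from the inclusion to the composite
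\[
E_J\hookrightarrow\exps{k}\hookrightarrow\exps{2k+1}\xrightarrow{\ +A\ }E_{J'} .
\]
This is trivial on every $\pi_i$ by Handel's theorem, and the lemma follows.
\end{proof}

\section{Unions of strata are wedges of spheres and Moore spaces}

\subsection{Circle actions with homology in two dimensions}

Say that a $G$--complex $X$ has \emph{height} $n\geq0$ if $\tH_i(X)=0$ for $i\neq n-1,n$ and $\tH_n(X)$ is free. The empty set has height $0$. By Lemmas~\ref{model.lem} and~\ref{conn.lem}, $(K_J)_d$ has height $|J/d|$ for every $d$. We shall see that this property lets us read off the torsion of $K_J$ from rational information about its fixed sets.

Sweeping a cycle once around the action defines a homomorphism
\[
B\colon\tH_{n-1}(X)\to\tH_n(X).
\]
Let $h_i(X)=H_{i+1}((CX)_G,X_G)$, where $CX$ is the cone on $X$. There is an exact sequence
\begin{equation}\label{les.eq}
\cdots\to h_i(X)\to H_i(X_G)\to H_i(BG)\to h_{i-1}(X)\to\cdots .
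\end{equation}
For $i\geq0$ the group $h_i(\emptyset)=H_{i+1}(\complex P^\infty)$ is $\integer$ if $i$ is odd and zero if $i$ is even.

\begin{lemma}\label{borel.lem}
Let $X$ be a $G$--complex of height $n$.
\begin{enumerate}
\item[(a)] $h_i(X)=0$ for $i<n-1$, and $h_{n-1}(X)=\tH_{n-1}(X)$. For $i\geq n$ the group $h_i(X)$ is $\coker B$ if $i\equiv n\pmod2$, and $\ker B$ otherwise.
\item[(b)] For large $i$ the map $h_i(\emptyset)\to h_i(X)$ is a rational isomorphism, and for each prime $p$ the map $h_i(p^*X_p)\to h_i(X)$ is an isomorphism after localising at $p$.
\item[(c)] $H_*(X_G;\rational)\to H_*(X/G;\rational)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The Serre spectral sequence
\begin{equation}\label{ss.eq}
E^2_{s,t}=H_s(BG;\tH_t(X))\Longrightarrow h_{s+t}(X)
\end{equation}
is concentrated in the even columns and in the rows $n-1$ and $n$, so each total degree contains at most one non-zero group. The differential $d^2$ leaving column two is $\pm B$, since the bundle over $\complex P^1$ is clutched by the action. As $d^2$ commutes with cap product by the generator of $H^2(BG)$, the same is true in all later even columns. This proves (a).

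The Borel construction on a cell $G/C_d\times D^s$ is $BC_d\times D^s$. The space $BC_d$ is rationally acyclic, and is acyclic at $p$ unless the cell lies in $X^{C_p}=p^*X_p$. Induction over the cells gives (c), and shows that $H_i(X_G;\rational)$ and $H_i(X_G,(X^{C_p})_G;\integer_{(p)})$ vanish for $i>\dim X/G$. These are the relative terms for the two maps in (b).
\end{proof}

Thus for large odd $i$ the group $h_i(X)$ has rank one. We let $e(X)$ be the index of the image of $h_i(\emptyset)=\integer$ in $h_i(X)/\mathrm{torsion}$. In the cases we need, the next lemma shows that this does not depend on $i$.

\begin{lemma}\label{key.lem}
Let $X$ be a $G$--complex such that $X_d$ has height $n_d$ for each $d\geq1$. Let $\gamma_d$ be the rank of the operator $B$ of $X_d$, and put $n=n_1$.
\begin{enumerate}
\item[(a)] Of the groups $\tH_{n-1}(X)$ and $\tH_n(X)$, the one in even degree has rank $\gamma_1$ and the one in odd degree has rank $\gamma_1+1$.
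\item[(b)] Let $p$ be prime and let $\ell_1<\ell_2<\cdots$ be the positive integers $\ell$ with $n_{p^\ell}\not\equiv n\pmod2$. The $p$--torsion of $\tH_{n-1}(X)$ has $\gamma_{p^{\ell_s}}$ cyclic summands of order at least $p^s$, and none if $\ell_s$ does not exist.
\item[(c)] $e(X)=\prod_p\prod_{\ell\geq1}p^{\lceil n_{p^\ell}/2\rceil}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{borel.lem}, whichever of $\ker B$ and $\coker B$ lies in odd degree has rank one, and the other is finite.

(b) Fix a large $i\equiv n-1\pmod2$ and let $U_\ell$ be the $p$--torsion subgroup of $h_i(X_{p^\ell})$. As $\tH_n(X)$ is free, $\ker B$ contains all the torsion of $\tH_{n-1}(X)$, so $U_0$ is the group we want. For large $\ell$ the space $X_{p^\ell}$ is empty and $U_\ell=0$.

Let $\ell\geq1$, let $Z=X_{p^\ell}$, and let $B$ now be the operator of $Z$. By Lemma~\ref{borel.lem}(b), $U_{\ell-1}$ is the $p$--torsion of $h_i(p^*Z)$. The space $p^*Z$ has the same homology as $Z$, but each orbit is traversed $p$ times, so its operator is $pB$. There are two cases.

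If $n_{p^\ell}\equiv n$ then $h_i(p^*Z)=\ker pB$. This equals $\ker B=h_i(Z)$ because the target of $B$ is free, so $U_{\ell-1}\cong U_\ell$.

If $n_{p^\ell}\not\equiv n$ then we must compare cokernels. The image of $B$ has rank $r=\gamma_{p^\ell}$ in a free group, and we let $d_1,\ldots,d_r\geq1$ be its elementary divisors. The torsion subgroups of $\coker B$ and $\coker pB$ are $\bigoplus_a\integer/d_a$ and $\bigoplus_a\integer/pd_a$. So $U_{\ell-1}$ has exactly $r$ cyclic summands, and $pU_{\ell-1}\cong U_\ell$.

By induction $p^{s-1}U_0\cong U_{\ell_s-1}$, which has $\gamma_{p^{\ell_s}}$ cyclic summands, and $p^{s-1}U_0=0$ if $\ell_s$ does not exist.

(c) Fix a large odd $i$. Let $Z$ have height $n'$ and put $c=\lceil n'/2\rceil$. The identity $p^*Z\to Z$ is equivariant with respect to multiplication by $p$ on $G$, so it induces a map $\psi_Z\colon h_i(p^*Z)\to h_i(Z)$, natural in $Z$. On~\eqref{ss.eq} this map is the identity on $\tH_*(Z)$ and multiplication by $p^s$ on $H_{2s}(BG)$. The group in total degree $i$ lies in row $2c-1$ and column $i+1-2c$. Since $\ker pB=\ker B$, and $\coker pB\to\coker B$ is an isomorphism modulo torsion, $\psi_Z$ is multiplication by $\pm p^{(i+1)/2-c}$ modulo torsion.

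In particular $\psi_\emptyset$ is multiplication by $p^{(i+1)/2}$, and naturality for $\emptyset\subseteq Z$ gives $e(p^*Z)=p^ce(Z)$. By Lemma~\ref{borel.lem}(b), the numbers $e(X)$ and $p^{\lceil n_p/2\rceil}e(X_p)$ are therefore divisible by the same power of $p$. Repeat this until the fixed set is empty.
\end{proof}

\subsection{The homotopy type of $E_J$}

It remains to find the rank of $B$ on $K_J$, which we do by counting cells.

\begin{lemma}\label{gamma.lem}
Let $|J|=n\geq1$. The operator $B$ of $K_J$ has rank $\gamma(J)$, and so does the map $\tH_{n-1}(K_J;\rational)\to H_{n-1}(K_J/G;\rational)$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $B$, and use rational coefficients. The orbit space has dimension $n-1$, so Lemma~\ref{borel.lem} turns~\eqref{les.eq} into isomorphisms $H_i(K_J/G)\cong H_i(BG)$ for $i\leq n-2$ and an exact sequence
\[
0\to H_n(BG)\to\tH_{n-1}(K_J)\to H_{n-1}(K_J/G)\to H_{n-1}(BG)\to0 .
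\]
By Lemma~\ref{key.lem}(a) the second group has dimension $r+\dim H_n(BG)$, so the middle map has rank $r$. There are $\lceil n/2\rceil$ even integers from $0$ to $n-1$, and hence the Euler characteristic $\chi(J)$ of $K_J/G$ equals $\lceil n/2\rceil+(-1)^{n-1}r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
Apply Lemma~\ref{key.lem} to $K_J$, with $n_d=|J/d|$ and $\gamma_d=\gamma(J/d)$. It shows that $E_J$ has the homology of the stated wedge. If $n\leq2$ then $T=0$, because $\gamma$ vanishes on sets with at most one element, and asphericity was shown in section~\ref{low.sec}.

If $n\geq3$ then $K_J$ is $(n-2)$--connected and simply connected. The Hurewicz map is therefore bijective in dimension $n-1$ and surjective in dimension $n$. The first fact gives a map from the Moore space $M(H_{n-1}(K_J),n-1)$ to $K_J$ inducing an isomorphism on $H_{n-1}$. The second lets us represent a basis of the free group $H_n(K_J)$ by spheres. The wedge of these maps is a homology isomorphism of simply connected complexes, and so a homotopy equivalence.
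\end{proof}

We finish the section by deriving~\eqref{interval.eq}. Substituting~\eqref{necklace.eq} in the definition of $\chi$ gives
\[
\chi(J)=\sum_d\ \sum_{m\in J/d}\frac{\varphi(d)}{dm}\sum_{\substack{R\subseteq J/d\\ \max R=m}}(-1)^{|R|-1}\mu(R).
\]
If $J=\{j+1,\ldots,k\}$ then $J/d$ is an interval beginning at $j'+1$, where $j'=\lfloor j/d\rfloor$. The inner sum is then one minus the Euler characteristic of $P_m(\{j'+1,\ldots,m-1\})$. Taking complements identifies this complex with the barycentric subdivision of the union of the faces of $\Delta_m$ with at most $m-1-j'$ vertices. So the inner sum is
\begin{equation}\label{inner.eq}
\sum_{s=0}^{m-1-j'}(-1)^s\binom ms=(-1)^{m-1-j'}\binom{m-1}{j'} .
\end{equation}

\section{Few unions of strata are homotopy spheres}

By Theorem~\ref{th.main}, to prove Theorem~\ref{th.spheres} we must show that $\gamma(J)$ and $T$ vanish for the listed sets, and that $\gamma(J)>0$ for all other sets with at least three elements.

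\subsection{The spheres}\label{spheres.sec}

For $J=\{1,\ldots,k\}$, collecting the terms of~\eqref{interval.eq} with $dm=L$ gives
\[
\chi(J)=\sum_{L=1}^k\frac1L\sum_{d\mid L}(-1)^{L/d-1}\varphi(d).
\]
The inner sum is $L$ for odd $L$ and $L-2(L/2)=0$ for even $L$. Thus $\chi(J)=\lceil k/2\rceil$ and $\gamma(J)=0$.

Removing $1$ from this set affects only the term $d=1$ of~\eqref{interval.eq}, and changes it by $\sum_{m=1}^k(-1)^m$. This gives $\chi=\lfloor k/2\rfloor=\lceil(k-1)/2\rceil$, so again $\gamma=0$.

Removing $k-1$ instead deletes two groups of terms from the definition of $\chi$. Those with $\max R=k-1$ sum to $\lceil(k-1)/2\rceil-\lceil(k-2)/2\rceil$. Those with $k-1,k\in R$ have $N(R)=\mu(R\setminus\{k\})$, as we see by cutting each necklace at the single occurrence of its last letter, so by~\eqref{inner.eq} they sum to $(-1)^{k-1}$. The total deleted is $0$ for even $k$ and $1$ for odd $k$, and once more $\chi=\lfloor k/2\rfloor$ and $\gamma=0$.

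Finally $\chi(\{1,3,4,5\})=4-7+17-12=2$, so here too $\gamma=0$.

In all four cases $J/d$ is empty, a singleton or an initial segment for every $d\geq2$. Hence $\gamma(J/d)=0$ and $T=0$.

\subsection{Essential cycles in the remaining cases}

Let $J=\{m_1<\cdots<m_n=k\}$, with $n\geq3$, be a set that is not on the list. The top cells of $K_J/G$ are the necklaces of type $J$. The top simplices of $P=P_{k+1}(J)$ are the words of type $J\cup\{k+1\}$, and the $i$th face of such a word is obtained by identifying $y_i$ with $y_{i+1}$. The map $g\mapsto q_{k+1}(0,g)$ takes $P$ into $K_J$. Its composite with the projection to $K_J/G$ sends a top dimensional chain $z$ to the chain $\bar z$ obtained by setting $y_{n+1}=1$ and reading words cyclically. By Lemma~\ref{gamma.lem} it is enough to find a cycle $z$ with $\bar z\neq0$.

Write $\Alt(y_i,\ldots,y_j)$ for the alternating sum of the products of $y_i,\ldots,y_j$ in all orders. Take the weakly increasing word of type $J\cup\{k+1\}$ and cut it between every two adjacent equal letters. There is one cut for each element of $\{1,\ldots,k\}\setminus J$, and each block has the form $y_iy_{i+1}\cdots y_j$. Let the last block be $y_a\cdots y_{n+1}$, so that $a\leq n$. Let $A_1,\ldots,A_r$ be the alternating sums of the other blocks, in order, and put $Q=A_1\cdots A_r$.

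The degree $u$ of $Q$ is the largest element of $\{1,\ldots,k\}\setminus J$. We have $u\geq2$, since $J$ is neither $\{1,\ldots,k\}$ nor $\{2,\ldots,k\}$. The letters appearing in $Q$ are exactly $y_1,\ldots,y_a$, and its weakly increasing word $W$ has coefficient one. Let $Q^{(s)}$ be the result of inserting $y_a$ after the $s$th letter of each word of $Q$.

Writing $Q=\sum_vQ_v\,v_1\cdots v_u$, define for $1\leq s\leq u$
\[
z_s=\sum_v\sum_\pi Q_v\sign(\pi)\;v_1\cdots v_s\,y_{\pi(n+1)}\,v_{s+1}\cdots v_u\,y_{\pi(a)}\cdots y_{\pi(n)},
\]
where $\pi$ runs over the permutations of $\{a,\ldots,n+1\}$. For each $i\leq n$ some block contains both $y_i$ and $y_{i+1}$. Exchanging these two letters of that block pairs off terms with opposite signs and the same $i$th face, so $z_s$ is a cycle. We show that some $\bar z_s$ is non-zero.

When $a<n$ each of $y_{a+1},\ldots,y_n$ occurs just once. The part of $\bar z_s$ made up of necklaces containing the consecutive string $y_{a+1}\cdots y_n$ can then be written uniquely as $\Phi_s\,y_{a+1}\cdots y_n$, with $\Phi_s$ a combination of ordinary words in $y_1,\ldots,y_a$.

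\smallskip
\emph{Case 1: $n-a$ is odd.} The last block has odd length, so $\bar z_u=Q\Alt(y_a,\ldots,y_n)$ and $\Phi_u=Qy_a-y_aQ$. If $a\geq2$ then $Wy_a$ has coefficient one in $\Phi_u$. If $a=1$ then $Q=y_1^u$ and $n\geq4$. As $u\geq2$, the necklace $y_1^uy_2y_1y_3\cdots y_n$ arises from exactly one term of $\bar z_u$.

\smallskip
\emph{Case 2: $n-a$ is even and positive.} For $s<u$ we have
\[
\Phi_s=Qy_a+y_aQ-Q^{(s)} .
\]
The first two terms come from $\pi(n+1)=n+1$. The third comes from $\pi(n+1)=a$, where the $n-a+1$ positions for $y_{n+1}$ contribute with alternating signs. Any other value of $\pi(n+1)$ separates one letter of the string from the rest.

If $a=1$ then $\Phi_1=y_1^{u+1}$. If $a\geq2$ then $Wy_a$ has coefficient one in $\Phi_1$, unless the second letter of $W$ is $y_a$. In that event $a=2$ and $Q=(y_1y_2-y_2y_1)y_2^{u-2}$. For $u\geq3$ we then have $\Phi_2=y_2Q\neq0$.

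For $u=2$ we have $J=\{1,3,4,\ldots,k\}$, and $n\geq6$ because $\{1,3,4,5\}$ is excluded. Consider the necklace $y_1y_2y_3y_2y_4\cdots y_n$ in $\bar z_1$. Neither of the two letters preceding $y_1$ is $y_2$, so the word $v=y_2y_1$ contributes nothing. The word $v=y_1y_2$ contributes only when $\pi$ is the transposition $(2\;3)$. The coefficient is therefore $-1$.

\smallskip
\emph{Case 3: $a=n$.} Now $y_n$ occurs at least twice and $u=k-1$. Also $r\geq2$, because $\{1,\ldots,k-2,k\}$ is excluded. We have $\bar z_1=Qy_n-Q^{(1)}$, and we claim that the necklace of $w=Wy_n$ has coefficient one.

Suppose first that $A_1$ does not involve $y_n$. The words of $Qy_n$ end with $y_n$ and do not begin with it, and the only such rotation of $w$ is $w$ itself. A rotation of $w$ occurring in $Q^{(1)}$ would have to begin $y_{n-1}y_ny_n$. But if $A_1$ involves $y_{n-1}$ it has degree $n-1\geq2$, so the third letter also comes from $A_1$ and is not $y_n$. The coefficient is thus $1-0$.

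Suppose instead that $A_1=\Alt(y_1,\ldots,y_n)$, so that $Q=A_1y_n^{r-1}$. The necklace has coefficient $1+(-1)^{n-1}$ in $Qy_n$, from the terms $y_1\cdots y_n$ and $y_ny_1\cdots y_{n-1}$ of $A_1$. In a word of $Q^{(1)}$ the first letter has $y_n$ on both sides cyclically, so in a rotation of $w$ it must itself be $y_n$. Only the term $y_ny_1\cdots y_{n-1}$ contributes, with sign $(-1)^{n-1}$, and the difference is again one.

\smallskip
This completes the proof of Theorem~\ref{th.spheres}.\qed

\section{The degree of an inclusion}

\begin{proof}[Proof of Theorem~\ref{th.inclusion}]
Let $X=K_J$ and $X'=K_{J\cup\{m\}}$, with operators $B$ and $B'$. Sweeping commutes with equivariant maps, and $\tH_{n-1}(X')=0=H_{n+1}(X)$. So the map on $H_n$ factors as
\[
H_n(X)\twoheadrightarrow\coker B\to\ker B'\hookrightarrow H_n(X').
\]
By naturality of~\eqref{ss.eq} the middle arrow is $h_i(X)\to h_i(X')$ for large $i\equiv n\pmod 2$. If $n$ is even these groups are finite.

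If $n$ is odd they have rank one, and comparison with $h_i(\emptyset)$ shows that modulo torsion the arrow is multiplication by $\pm e(X')/e(X)$. Adding $m$ to $J$ increases $\lceil|J/p^\ell|/2\rceil$ by one exactly when $p^\ell\mid m$ and $|J/p^\ell|$ is even, so this ratio is $\delta$ by Lemma~\ref{key.lem}(c). A generator of $\ker B'$ modulo torsion is primitive in $H_n(X')$ modulo torsion, since $B'$ takes values in a free group.

The last statement holds because $E_J$ has the homotopy type of a complex of dimension at most $n$, while $E_{J'}$ is $n$--connected.
\end{proof}

\section{Finite subset spaces of $S^1$ are equivariantly linear spheres}\label{linear.sec}

\subsection{The fixed sets}

Let $X=\exps{k}$ and $Y=Y_k$. Neither has a point fixed by $G$, so up to conjugacy the only subgroups of $O(2)$ we need consider are $C_d$ and $D_d$. Put $k_d=\lfloor k/d\rfloor$ and $c_d=\lceil k_d/2\rceil$.

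We have $X_d\cong\exps{k_d}$. For an integer $m$ the conditions $k/2<dm\leq k$ and $k_d/2<m\leq k_d$ are equivalent, so also $Y_d\cong Y_{k_d}$. Both identifications commute with $\kappa$. Hence $X^{C_d}\simeq S^{2c_d-1}=Y^{C_d}$, and the next lemma shows that $X^{D_d}\simeq S^{c_d-1}=Y^{D_d}$.

\begin{lemma}\label{reflection.lem}
The fixed set of $\kappa$ in $\exps{k}$ is homotopy equivalent to $S^{c-1}$, where $c=\lceil k/2\rceil$.
\end{lemma}

\begin{proof}
A $\kappa$--invariant set corresponds to its intersection with $I=[0,1/2]$. The subsets of $I$ with $i$ interior points and a given set of $\varepsilon$ endpoints form an open $i$--cell. The fixed set is the complex made of the cells with $2i+\varepsilon\leq k$, and the contractible space $\exp_cI$ is made of those with $i+\varepsilon\leq c$.

If $k=2c$ the fixed set is $\exp_cI$ with one further cell attached, of dimension $c-1$. If $k=2c-1$ it is $\exp_cI$ with its only $c$--cell removed, and so is a $(c-2)$--connected complex of dimension $c-1$ with $\tH_{c-1}=\integer$. In either case it is homotopy equivalent to $S^{c-1}$.
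\end{proof}

\subsection{The equivalence}

For rotations no care is needed in choosing the map.

\begin{lemma}\label{rigid.lem}
Every $G$--map $f\colon Y\to X$ restricts to a homotopy equivalence $Y^{C_d}\to X^{C_d}$ for each $d$.
\end{lemma}

\begin{proof}
Replacing $k$ by $k_d$, we may assume $d=1$. For every $j$ both $X_j$ and $Y_j$ have height $\lfloor k/j\rfloor$, so $e(X)=e(Y)$ by Lemma~\ref{key.lem}(c). For large odd $i$ the groups $h_i(Y)$ and $h_i(X)$ are infinite cyclic, and by~\eqref{ss.eq} the map between them is multiplication by $\pm\deg f$. It commutes with the maps from $h_i(\emptyset)$, so $e(X)=|\deg f|\,e(Y)$. Thus $\deg f=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.linear}]
Give $Y$ a finite $O(2)$--CW structure~\cite{Illman}. A cell $O(2)/H\times D^i$ has $i\leq\dim Y^H$, and $X^H$ is homotopy equivalent to the sphere $Y^H$, so every map $\partial D^i\to X^H$ extends over $D^i$. Consequently any $O(2)$--map to $X$ from a subcomplex of $Y$ extends to $Y$. In particular an $O(2)$--map $f\colon Y\to X$ exists.

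For any such map, $f^{C_d}$ is a homotopy equivalence by Lemma~\ref{rigid.lem}. Smith's theorem \cite[Chapter~III]{Bredon} says that an involution of a compact, finite dimensional, mod $2$ acyclic space has mod $2$ acyclic fixed set. Applied to $\kappa$ on the mapping cone of $f^{C_d}$, it shows that $f^{D_d}$ is an isomorphism on mod $2$ homology. If $c_d\leq1$ it is therefore a homotopy equivalence, and if $c_d\geq2$ it has odd degree.

We correct these degrees by downward induction on $d$. Suppose that $f^{D_j}$ is a homotopy equivalence for all $j>d$, and that $c_d\geq2$. The weights of $Y_{k_d}$ then include two consecutive integers, so a generic point of $Y^{D_d}$ has isotropy group exactly $D_d$. Hence $Y$ has a cell $O(2)/D_d\times D^{c_d-1}$. The normaliser of $D_d$ is $D_{2d}$, so this cell meets $Y^{D_d}$ in two discs, exchanged by the rotation $\rho$ through $1/2d$. As $f^{D_d}$ commutes with $\rho$ and has non-zero degree, $\rho$ has the same degree on $Y^{D_d}$ as on $X^{D_d}$. So if we change $f$ on one disc, relative to its boundary, by $\alpha\in\pi_{c_d-1}(X^{D_d})=\integer$, and extend equivariantly over the cell, the degree of $f^{D_d}$ changes by $\pm2\alpha$. Choose $\alpha$ to make the degree one.

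Let $Y'$ be the subcomplex made of the cells of type $D_d$ and those of types $C_j$ and $D_j$ with $j>d$. No cell of $Y'$ has boundary meeting the altered open cell, so we have a new $O(2)$--map on $Y'$, which we extend to $Y$. Since $Y'$ contains $Y^{D_j}$ for $j\geq d$, and nothing has changed on $Y^{D_j}$ for $j>d$, this completes the inductive step.

The final map is a homotopy equivalence on the fixed set of every closed subgroup. Both spaces are $O(2)$--CW complexes, so it is an $O(2)$--homotopy equivalence by the equivariant Whitehead theorem \cite[section~II.2]{tD}.
\end{proof}

\begin{corollary}
Under these equivalences the inclusion $\exps{k}\hookrightarrow\exps{k+1}$ is $G$--homotopic to the following map $Y_k\to Y_{k+1}$. For $k$ even it is the inclusion $z_{k+1}=0$. For $k=2c-1$ it replaces the coordinate $z_c$ by $z_{2c}=z_c^2$ and rescales to unit length.
\end{corollary}

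\begin{proof}
These maps are $G$--equivariant. A cell $G/C_d\times D^i$ of $Y_k$ has $i<\dim Y_k^{C_d}\leq\dim Y_{k+1}^{C_d}$, so any two $G$--maps from $Y_k$ to $Y_{k+1}$ are $G$--homotopic.
\end{proof}

The degree two in Theorem~\ref{th.tuffley} is thus the degree of squaring a single coordinate.

\end{document}
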